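\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\alpha}
\newcommand{\CS}{\mathfrak{S}}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[1D NLS with Cauchy data in $L^p$]{A short proof of well-posedness and decay for 1D nonlinear Schr\"odinger equations with Cauchy data in $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Hyakuna's three main theorems on the one dimensional nonlinear Schr\"odinger equation with a nonlinearity of order $\A$ and data in $L^p$, $p\le 2$. Local well-posedness in subcritical spaces, and global well-posedness with $L^{p'}$-$L^p$ decay for small critical data, follow from one Fourier extension inequality, which we prove, and one contraction argument valid for all $\A$. For large data and the gauge-invariant equation, the iterative splitting argument is replaced by a single mass inequality. This also enlarges the range of the global theorem to $3(\A-1)/(\A+1)\le p\le 2$ for $3\le\A<5$.
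\end{abstract}
\maketitle

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{NLS}
iu_t+u_{xx}+N(u)=0,\qquad u|_{t=0}=\phi\in L^p(\R),
\end{equation}
where $1<\A<5$ and $N:\C\to\C$ satisfies
\begin{equation}\label{power}
N(0)=0,\qquad |N(u)-N(v)|\le C_N(|u|^{\A-1}+|v|^{\A-1})|u-v|.
\end{equation}
For $p=2$, local solutions are obtained by contraction in a Strichartz space, and conservation of mass makes them global when $N(u)=|u|^{\A-1}u$; see Tsutsumi \cite{Tsutsumi}. For $p<2$ the free propagator $U(t)=e^{it\partial_x^2}$ does not preserve $L^p$. What remains true is the dispersive estimate
\begin{equation}\label{decay}
\|U(t)\phi\|_{L^{p'}}\le(4\pi|t|)^{-(\frac1p-\frac12)}\|\phi\|_{L^p},\qquad 1\le p\le 2,\quad t\ne0.
\end{equation}

Zhou \cite{Zhou} showed that the cubic equation nevertheless has local solutions for which $U(-t)u(t)$ is continuous in $L^p$. Hyakuna \cite{H} proved this twisted persistence for all nonlinearities \eqref{power}, in a suitable range of $p$. He also obtained global solutions for small data in the critical space $L^{(\A-1)/2}$ and, in the gauge-invariant case, for large data when $p$ is near $2$.

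The local argument in \cite{H} has three inputs: Kato's homogeneous and inhomogeneous estimates for non-admissible exponents \cite{Kato}, and a mixed-norm Fefferman--Stein inequality \cite{Fefferman,HT}. It treats $\A\le3$ and $\A\ge3$ separately. Kato's estimates and the Fefferman--Stein inequality are also combined in the later paper \cite{H24}. The large data argument in \cite{H} constructs a second solution by the iteration of Bourgain \cite{Bourgain} and Vargas--Vega \cite{VV}, improves its integrability, identifies it with the local solution, and finally propagates the twisted persistence. Our purpose is to prove the same three theorems with fewer tools and fewer steps.

\bigskip
\noindent\textit{List of notation.}
\begin{itemize}
\item $a'$ is the H\"older conjugate of $a$, and $\delta\triangleq\frac1p-\frac12$.
\item $L^q_I(L^r)\triangleq L^q(I;L^r(\R))$. The subscript is dropped when $I=\R$.
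\item $\hat f(k)\triangleq\int e^{-ikx}f(x)\,dx$, and $\mathcal S$ is the Schwartz class.
\item $C_\CS(I;L^p)$ consists of the $u$ for which $t\mapsto U(-t)u(t)$ is in $C(I;L^p)$.
\item A solution of \eqref{NLS} is a solution of
\[
u(t)=U(t)\phi+i\int_0^tU(t-s)N(u(s))\,ds,
\]
where the integral is taken in $\mathcal S'$.
\end{itemize}

In the following theorems, $r$ and $q$ are defined by
\begin{equation}\label{qr}
r\triangleq\max\bigl(\A+1,\,2(\A-1)\bigr),\qquad \frac2q+\frac1r=\frac1p.
\end{equation}

\begin{thm}[Local well-posedness in subcritical spaces]\label{LWP}
Let $1<\A<5$ and
\[
\max\Bigl(\frac{\A-1}{2},\frac{2(\A-1)}{\A},\frac{\A+1}{\A}\Bigr)<p\le2.
\]
There is $c>0$ such that, if $R>0$, $\|\phi\|_{L^p}\le R$ and $T=cR^{-\frac{2p(\A-1)}{2p-\A+1}}$, then \eqref{NLS} has exactly one solution
\[
u\in C_\CS([0,T];L^p)\cap L^q([0,T];L^r).
\]
The map $\phi\mapsto u$ is Lipschitz from the ball $\|\phi\|_{L^p}\le R$ into this space, and $u\in C((0,T];L^{p'})$.
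\end{thm}

\begin{thm}[Small data in critical spaces]\label{SGWP}
Let $4<\A<5$ and $p=\frac{\A-1}{2}$. If $\|\phi\|_{L^p}$ is sufficiently small, then \eqref{NLS} has exactly one solution $u\in C_\CS(\R;L^p)\cap L^q(\R;L^r)$. It belongs to $C(\R\setminus\{0\};L^{p'})$ and satisfies
\[
M\triangleq\sup_{t\in\R}\|U(-t)u(t)\|_{L^p}<\infty,\qquad
\|u(t)\|_{L^{p'}}\le(4\pi|t|)^{-\delta}M\quad(t\neq0).
\]
\end{thm}

\begin{thm}[Large data for the gauge-invariant equation]\label{LGWP}
Let $N(u)=|u|^{\A-1}u$, $3\le\A<5$, and
\begin{equation}\label{range}
\frac{3(\A-1)}{\A+1}\le p\le2.
\end{equation}
For every $\phi\in L^p$, the solution in Theorem \ref{LWP} extends to a unique solution $u\in C_\CS(\R;L^p)\cap L^q_{loc}(\R;L^r)$, and $u\in C(\R\setminus\{0\};L^{p'})$.
\end{thm}

\begin{rem}
Theorems \ref{LWP} and \ref{SGWP} are Theorems 1.1 and 1.2 of \cite{H}. The hypotheses of \cite[Theorem 1.3]{H} include
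\[
p>\frac{(\A-1)(3\A+5)}{2(\A^2-2\A+5)}.
\]
This threshold exceeds the one in \eqref{range}, since the comparison reduces to $(3\A-5)(\A-5)<0$. So Theorem \ref{LGWP} contains that result. The threshold drops from $7/4$ to $3/2$ for $\A=3$, and from $51/26$ to $9/5$ for $\A=4$.
\end{rem}

\noindent\textbf{Other related results.}
We also recover \cite[Corollary 1.5]{H}. The supplementary theorem of \cite{H} on Fourier--Lebesgue data is not considered here.

\begin{cor}\label{scatter}
For the solution in Theorem \ref{SGWP}, $U(-t)u(t)$ converges in $L^p$ as $t\to\pm\infty$.
\end{cor}

\noindent\textbf{Strategy.}
We regard $N(u)$ as $u$ times a potential of size $|u|^{\A-1}$. The hypotheses of Theorems \ref{LWP} and \ref{SGWP} place both the exponents of the solution and those of the potential in the range of the Fefferman--Stein inequality; see \eqref{chain}. That inequality then controls the free solution and both norms of the Duhamel term. Kato's estimates and the distinction between $\A\le3$ and $\A\ge3$ are not needed. The resulting bound is uniform in the position of the time interval, so it gives uniqueness and a continuation criterion as well.

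The individual linear ingredients are known, and we include their proofs. The proof of Lemma \ref{FS} is the bilinear argument of Fefferman and Stein \cite{Fefferman}, in the mixed-norm form used by Gr\"unrock \cite{Grunrock} for the Airy equation. The weighted estimate \eqref{dual} and the H\"older step \eqref{holder} are due to Hyakuna \cite[Proposition 2.6]{H}. The dyadic argument in Proposition \ref{inhomo} is that of Christ and Kiselev \cite{CK}. Masaki and Segata \cite{MS} combined it with a Fefferman--Stein inequality in their work on generalized KdV equations.

For Theorem \ref{LGWP} we do not split the initial datum. We wait until a time $t_0>0$, and use the twisted persistence to split $U(-t_0)u(t_0)$ in $L^1+L^2$. From then on, the free evolution of the $L^1$ part is uniformly small by \eqref{decay}. One mass inequality for the remainder closes the argument. Splitting $L^p$ data and estimating the remainder in $L^2$ goes back to Calder\'on \cite{Calderon} for the Navier--Stokes equations. The closest argument we know for NLS is that of Beceanu, Deng, Soffer and Wu \cite{BDSW}. For compactly supported radial data in dimensions $d\ge4$, they also combine improved bounds away from $t=0$ with an almost conserved mass.

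\section{Key estimates}

Besides \eqref{decay} and the Plancherel and Hausdorff--Young theorems, we use three classical facts.
\begin{itemize}
\item The Hardy--Littlewood--Sobolev (HLS) inequality \cite[Theorem 4.3]{LL}: if $0<\lambda<1$ and $2/a+\lambda=2$, then
\[
\iint|x-y|^{-\lambda}|f(x)f(y)|\,dx\,dy\le C\|f\|_{L^a}^2.
\]
\item Sobolev's inequality, which is a dual form of HLS: if $2<\rho<\infty$, then $\|g\|_{L^\rho}\le C\||k|^{\frac12-\frac1\rho}\hat g\|_{L^2}$.
\item The Riesz--Thorin theorem for mixed norms \cite{BP}: the set of points $(1/a,1/q,1/r)\in[0,1]^3$ for which a linear operator is bounded from $L^a$ to $L^q(L^r)$ is convex.
\end{itemize}

\subsection{Strichartz type estimates}
In this section $p\le2$, and $(q,r)$ is not restricted to \eqref{qr}.

\begin{defn}
A pair $(q,r)$ is \emph{$p$-admissible} if
\[
\frac2q+\frac1r=\frac1p,\qquad \delta<\frac1q\le\frac14.
\]
\end{defn}

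For $f\in\mathcal S$, put
\[
Ef(t,x)\triangleq\int e^{i(x\xi-t\xi^2)}f(\xi)\,d\xi,
\]
so that $E\hat\psi=2\pi U(t)\psi$.

\begin{lem}\label{FS}
If $(q,r)$ is $p$-admissible, then $\|Ef\|_{L^q(L^r)}\le C\|f\|_{L^{p'}}$.
\end{lem}

\begin{proof}
First let $q=4$, so that $1/r=\delta\in[0,1/4)$. If $\delta=0$, the claim is dual to
\[
\Bigl\|\int U(-s)F(s)\,ds\Bigr\|_{L^2}^2
\le C\iint\frac{\|F(t)\|_{L^1}\|F(s)\|_{L^1}}{|t-s|^{1/2}}\,ds\,dt
\le C\|F\|^2_{L^{4/3}(L^1)},
\]
which follows from \eqref{decay} and HLS. If $\delta>0$, let $g=|Ef|^2$. Its Fourier transform in $x$ is
\[
\hat g(t,k)=2\pi e^{-itk^2}\int e^{-2itk\eta}f(\eta+k)\overline{f(\eta)}\,d\eta.
\]
Sobolev's inequality in $x$, Plancherel's theorem in $t$, and HLS give
\begin{align*}
\|Ef\|^4_{L^4(L^r)}=\int\|g(t)\|^2_{L^{r/2}}\,dt
&\le C\iint|k|^{1-4\delta}|\hat g(t,k)|^2\,dt\,dk\\
&=C\iint|k|^{-4\delta}|f(\eta+k)|^2|f(\eta)|^2\,d\eta\,dk
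\le C\|f\|^4_{L^{p'}}.
\end{align*}
For $q>4$, take the estimate just proved with $q\delta/4\in[0,1/4)$ in place of $\delta$. Interpolate it, with weight $4/q$, against $\|Ef\|_{L^\infty(L^2)}=\sqrt{2\pi}\,\|f\|_{L^2}$.
\end{proof}

\begin{cor}\label{homo}
If $(q,r)$ is $p$-admissible and $J$ is any interval, then
\begin{align}
\|U(t)\psi\|_{L^q(L^r)}&\le C\|\psi\|_{L^p},\label{Str}\\
\Bigl\|\int_JU(-s)F(s)\,ds\Bigr\|_{L^p}&\le C\bigl\||s|^\delta F\bigr\|_{L^{q'}_J(L^{r'})}.\label{dual}
\end{align}
\end{cor}

\begin{proof}
Lemma \ref{FS}, the Hausdorff--Young inequality and density give \eqref{Str}. For $g\in\mathcal S$, the kernel $(4\pi it)^{-1/2}e^{i(x-y)^2/4t}$ of $U(t)$ shows that
\[
|U(t)g(x)|=(4\pi|t|)^{-1/2}\Bigl|Eg\Bigl(\tau,-\frac{x}{2t}\Bigr)\Bigr|,\qquad \tau=-\frac1{4t}.
\]
Hence $|t|^{-\delta}\|U(t)g\|_{L^r}=c|t|^{-2/q}\|Eg(\tau)\|_{L^r}$. Since $t^{-2}dt=4\,d\tau$, we get
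\[
\bigl\||t|^{-\delta}U(t)g\bigr\|_{L^q(L^r)}=c\|Eg\|_{L^q(L^r)}\le C\|g\|_{L^{p'}}.
\]
Pairing the integral in \eqref{dual} with $g$ and applying H\"older's inequality shows that it converges in $\mathcal S'$ and obeys \eqref{dual}.
\end{proof}

\subsection{$L^p$-Duhamel estimate}
Fix two $p$-admissible pairs $(q,r)$ and $(\beta,\kappa)$. For an interval $I$, let $X(I)$ be the Banach space of those $u\in C_\CS(I;L^p)$ for which
\[
\|u\|_{X(I)}\triangleq\sup_{t\in I}\|U(-t)u(t)\|_{L^p}+\|u\|_{L^q_I(L^r)}<\infty.
\]
Given $t_0\in I$, $\psi\in L^p$ and a forcing term $F$, we consider
\begin{equation}\label{lin}
u(t)=U(t)\psi+i\int_{t_0}^tU(t-s)F(s)\,ds.
\end{equation}
Note that $\psi=U(-t_0)u(t_0)$. The constants in this subsection do not depend on $I$ or $t_0$.

\begin{prop}\label{inhomo}
If $|t|^\delta F\in L^{\beta'}_I(L^{\kappa'})$, then $u\in X(I)$ and
\[
\|u\|_{X(I)}\le C_0\Bigl(\|\psi\|_{L^p}+\bigl\||t|^\delta F\bigr\|_{L^{\beta'}_I(L^{\kappa'})}\Bigr).
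\]
\end{prop}

\begin{proof}
By \eqref{Str} we may assume $\psi=0$. Normalize the norm of $|t|^\delta F$ to be $1$. We treat $t\ge t_0$; the other side is the same. Put
\[
v(t)=U(-t)u(t),\qquad G(t)=\int_{t_0}^t\bigl\||s|^\delta F(s)\bigr\|_{L^{\kappa'}}^{\beta'}\,ds\in[0,1].
\]
By \eqref{dual},
\[
\|v(t)-v(s)\|_{L^p}\le C|G(t)-G(s)|^{1/\beta'}.
\]
In particular $v$ is continuous and bounded in $L^p$.

For $n\ge0$, let $v_n(t)$ be the value of $v$ at the first time at which $G$ equals $2^{-n}\lfloor2^nG(t)\rfloor$, and let $v_{-1}=0$. Then $v_n\to v$ uniformly in $L^p$. The difference $v_n-v_{n-1}$ is a step function with at most $2^n+1$ steps, and each of its values has $L^p$ norm at most $C2^{-n/\beta'}$. Applying \eqref{Str} on each step gives
\[
\|U(t)(v_n-v_{n-1})(t)\|_{L^q_t(L^r)}\le C2^{n/q-n/\beta'}\le C2^{-n/2},
\]
because $q,\beta\ge4$. Summing over $n$ completes the proof.
\end{proof}

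We measure potentials in $Y(I)\triangleq L^{\beta'}_I(L^{\beta/2})$.

\begin{cor}\label{bilinear}
Let $V\in Y(I)$, and let $u$ be given by \eqref{lin}.
\begin{enumerate}
\item[(i)] If $|F|\le V|f|$ with $f\in X(I)$, then
\[
\|u\|_{X(I)}\le C_0\bigl(\|\psi\|_{L^p}+\|V\|_{Y(I)}\|f\|_{X(I)}\bigr).
\]
\item[(ii)] If $I$ is compact, $u\in X(I)$ and $|F|\le V|u|$, then
\[
\|u\|_{X(I)}\le K(\|V\|_{Y(I)})\|\psi\|_{L^p},
\]
where $K$ is a nondecreasing function depending only on the exponents.
\end{enumerate}
\end{cor}

\begin{proof}
Since $1/\kappa'=2/\beta+1/p'$, H\"older's inequality and \eqref{decay} give
\begin{equation}\label{holder}
|t|^\delta\|F(t)\|_{L^{\kappa'}}\le\|V(t)\|_{L^{\beta/2}}\|U(-t)f(t)\|_{L^p}.
\end{equation}
So (i) follows from Proposition \ref{inhomo}.

For (ii), cut $I$ at $t_0$ and at no more than $(2C_0\|V\|_{Y(I)})^{\beta'}$ further points, so that $C_0\|V\|_{Y(J)}\le1/2$ on each piece $J$. By (i), $\|u\|_{X(J)}\le2C_0\|U(-t_J)u(t_J)\|_{L^p}$, where $t_J$ is the endpoint of $J$ nearest to $t_0$. Now iterate over the pieces.
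\end{proof}

\subsection{Hausdorff--Young like property}

\begin{lem}\label{HY}
If $u\in C_\CS(I;L^p)$, then $u\in C(I\setminus\{0\};L^{p'})$.
\end{lem}

\begin{proof}
For $f\in\mathcal S$, the map $t\mapsto U(t)f$ is continuous in $L^{p'}$. By \eqref{decay} and density, $(t,f)\mapsto U(t)f$ is therefore continuous from $(\R\setminus\{0\})\times L^p$ to $L^{p'}$. Take $f=U(-t)u(t)$.
\end{proof}

\section{Proof of Theorems \ref{LWP} and \ref{SGWP}}\label{local}

From now on $(q,r)$ is given by \eqref{qr}. The hypotheses of either theorem imply
\begin{equation}\label{hyp}
\frac r\A<p\le2,\qquad \theta\triangleq1-\frac{\A-1}{2p}\ge0.
\end{equation}
Set $\beta=2r/(\A-1)$ and $1/\kappa=1/p-2/\beta$. Then
\begin{equation}\label{chain}
\delta<\frac1q<\frac1\beta\le\frac14.
\end{equation}
Indeed, the last inequality says $r\ge2(\A-1)$, and the middle one says $p>r/\A$. The first says $1/p+1/r<1$, which holds because $1/p+1/r<(\A+1)/r\le1$. Thus $(q,r)$ and $(\beta,\kappa)$ are both $p$-admissible, and we use them to define $X(I)$ and $Y(I)$.

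Since $(\A-1)\beta/2=r$ and $1/\beta'-(\A-1)/q=\theta$, H\"older's inequality in time gives
\begin{equation}\label{pot}
\bigl\||u|^{\A-1}\bigr\|_{Y(I)}\le|I|^\theta\|u\|^{\A-1}_{L^q_I(L^r)}.
\end{equation}
When $\theta=0$, the interval may be unbounded, and $|I|^\theta$ means $1$.

\begin{prop}\label{fixed}
Assume \eqref{hyp}. There is $c_0>0$ such that, if $t_0\in I$, $\|\psi\|_{L^p}\le R$ and $|I|^\theta R^{\A-1}\le c_0$, then
\[
\mathscr Tu(t)\triangleq U(t)\psi+i\int_{t_0}^tU(t-s)N(u(s))\,ds
\]
has a fixed point with $\|u\|_{X(I)}\le2C_0R$.
\end{prop}

\begin{proof}
We have $\|\mathscr T0\|_{X(I)}\le C_0R$. For $u_1,u_2$ in the ball $\|u\|_{X(I)}\le2C_0R$, apply Corollary \ref{bilinear}(i) with
\begin{equation}\label{V}
f=u_1-u_2,\qquad V=C_N(|u_1|^{\A-1}+|u_2|^{\A-1}).
\end{equation}
By \eqref{power} and \eqref{pot},
\[
\|\mathscr Tu_1-\mathscr Tu_2\|_{X(I)}\le C|I|^\theta R^{\A-1}\|u_1-u_2\|_{X(I)}.
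\]
If $Cc_0\le1/2$, then $\mathscr T$ maps the ball into itself and is a contraction.
\end{proof}

Next let $u_1,u_2\in X(I)$ be any two solutions on a compact interval $I\ni0$, with data $\phi_1,\phi_2$. The potential $V$ in \eqref{V} lies in $Y(I)$ by \eqref{pot}. So Corollary \ref{bilinear}(ii) gives
\begin{equation}\label{lip}
\|u_1-u_2\|_{X(I)}\le K(\|V\|_{Y(I)})\|\phi_1-\phi_2\|_{L^p}.
\end{equation}
This proves the uniqueness assertions in all three theorems.

\begin{proof}[Proof of Theorem \ref{LWP}]
Here $\theta>0$. Apply Proposition \ref{fixed} with $t_0=0$, $I=[0,T]$ and $T=(c_0R^{1-\A})^{1/\theta}$, which is the stated life span. Lipschitz dependence follows from \eqref{lip} and \eqref{pot}. Continuity in $L^{p'}$ follows from Lemma \ref{HY}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SGWP}]
Here $\theta=0$. If $\|\phi\|_{L^p}^{\A-1}\le c_0$, Proposition \ref{fixed} applies with $I=\R$ and gives $M\le2C_0\|\phi\|_{L^p}$. The other assertions follow from \eqref{decay} and Lemma \ref{HY}.
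\end{proof}

\section{Proof of Theorem \ref{LGWP}}

For $3\le\A<5$, condition \eqref{range} implies the hypothesis of Theorem \ref{LWP}. In the notation of Section \ref{local},
\[
r=2(\A-1),\qquad \beta=4,\qquad 1/\kappa=\delta,\qquad Y(I)=L^{4/3}_I(L^2).
\]
By the symmetry $u(t)\mapsto\overline{u(-t)}$, it suffices to consider positive times. Let $[0,T^*)$ be the maximal interval on which there is a solution $u$ belonging to $X([0,T])$ for every $T<T^*$. Suppose for a contradiction that $T^*<\infty$. Fix $t_0\in(0,T^*)$ and put
\[
V=|u|^{\A-1},\qquad A(t)=\|V\|_{Y([t_0,t])}\quad(t_0\le t<T^*).
\]
By \eqref{pot}, $A$ is finite and continuous, and $A(t_0)=0$.

It suffices to show that $A$ is bounded. Indeed, Corollary \ref{bilinear}(ii) then bounds $\|U(-t)u(t)\|_{L^p}$ on $[t_0,T^*)$. Proposition \ref{fixed}, started at a time close to $T^*$, continues $u$ beyond $T^*$, which is a contradiction.

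\subsection{Splitting at a positive time}
Let $\psi=U(-t_0)u(t_0)\in L^p$. For a parameter $h\ge1$, set
\[
\psi_1=\psi\mathbf 1_{\{|\psi|>h\}},\qquad \psi_2=\psi-\psi_1,\qquad
H=h^{1-p/2},\qquad \varepsilon=h^{1-p}\|\psi_1\|_{L^p}^p.
\]
In the rest of this section, constants may depend on $\psi$, $t_0$ and $T^*$, but not on $h$ or $t$. We have
\[
\|\psi_2\|_{L^2}\le CH,\qquad \|\psi_1\|_{L^1}\le\varepsilon\le C,\qquad \|\psi_1\|_{L^{r'}}\le C,
\]
the last because $r'\le4/3<p$ and $h\ge1$. Define $z(t)=U(t)\psi_1$ and $w=u-z$. Since $t_0>0$, \eqref{decay} gives
\begin{equation}\label{z}
\|z(t)\|_{L^\infty}\le C\varepsilon,\qquad \|z(t)\|_{L^r}\le C\qquad(t\ge t_0).
\end{equation}
The remainder $w$ satisfies
\begin{equation}\label{w}
w(t)=U(t)\psi_2+i\int_{t_0}^tU(t-s)F(s)\,ds,\qquad F=Vu=Vw+Vz.
\end{equation}

\subsection{Key lemmas}
Put
\[
m(t)=1+\sup_{t_0\le s\le t}\|w(s)\|_{L^2},\qquad k=\frac{3(\A-1)}{5-\A}.
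\]

\begin{lem}\label{mass}
We have $w\in C([t_0,T^*);L^2)$ and $m(t)\le C(H+\varepsilon A(t))$.
\end{lem}

\begin{proof}
Let $I=[t_0,t]$ and $\sigma=2p'\ge4$. The pair $(\sigma,\kappa)$ is $2$-admissible. By \eqref{holder},
\[
F\in L^{4/3}_I(L^{\kappa'})\subset L^{\sigma'}_I(L^{\kappa'}).
\]
Proposition \ref{inhomo}, with $2$ in place of $p$, gives $w\in C(I;L^2)\cap L^\sigma_I(L^\kappa)$. Moreover,
\[
\|w(s)\|_{L^2}^2=\|\psi_2\|_{L^2}^2-2\im\int_{t_0}^s\!\int F\bar w\,dx\,d\tau\qquad(s\in I).
\]
When $F$ in \eqref{w} is replaced by a test function, this identity follows by differentiating $\|U(-s)w(s)\|_{L^2}^2$. It extends to all $F\in L^{\sigma'}_I(L^{\kappa'})$ by density, because the same proposition makes both sides continuous in $F$.

Since $V$ is real, $\im(F\bar w)=\im(Vz\bar w)$. Thus $\mu=\sup_I\|w\|_{L^2}$ satisfies
\[
\mu^2\le\|\psi_2\|_{L^2}^2+2\mu\|Vz\|_{L^1_I(L^2)}.
\]
By \eqref{z} and H\"older's inequality in time, $\|Vz\|_{L^1_I(L^2)}\le C\varepsilon A(t)$. The claim follows.
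\end{proof}

\begin{lem}\label{count}
We have $A(t)\le Cm(t)^k$.
\end{lem}

\begin{proof}
Write $m=m(t)$, and let $J\subset[t_0,t]$ be an interval with $\|V\|_{Y(J)}=1$. Then
\[
\|Vw\|_{L^{4/3}_J(L^1)}\le m,\qquad \|Vz\|_{L^1_J(L^2)}\le C.
\]
With $Q=4(\A-1)/(\A-2)$, the pairs $(Q,r)$ and $(4,\infty)$ are $2$-admissible. Restart \eqref{w} at the left endpoint of $J$. Estimate the free term and the contribution of $Vw$ by Proposition \ref{inhomo}, and that of $Vz$ by \eqref{Str} and Minkowski's inequality, all with $2$ in place of $p$. This gives $\|w\|_{L^Q_J(L^r)}\le Cm$. By \eqref{z}, the same bound holds for $u$. Hence
\[
1=\|V\|_{Y(J)}\le|J|^{\frac34-\frac{\A-1}{Q}}\|u\|_{L^Q_J(L^r)}^{\A-1}\le C|J|^{\frac{5-\A}{4}}m^{\A-1},
\]
that is, $|J|\ge cm^{-4k/3}$. The interval $[t_0,t]$ contains $\lfloor A(t)^{4/3}\rfloor$ such intervals with disjoint interiors. Therefore $A(t)^{4/3}\le1+CT^*m^{4k/3}$.
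\end{proof}

\subsection{Proof of Theorem \ref{LGWP}}
The two lemmas give, with $C_*$ independent of $h$,
\begin{equation}\label{boot}
A(t)\le C_*\bigl(H+\varepsilon A(t)\bigr)^k\qquad(t_0\le t<T^*).
\end{equation}
Condition \eqref{range} says precisely that $2k/(k+1)\le p\le2$. Since $\|\psi_1\|_{L^p}\to0$ as $h\to\infty$, it follows that
\[
\varepsilon H^{k-1}=h^{k-p(k+1)/2}\|\psi_1\|_{L^p}^p\longrightarrow0.
\]
So we can fix $h$ such that $B\triangleq C_*(2H)^k$ satisfies $\varepsilon B<H$. If $A(t)=B$ for some $t$, then \eqref{boot} gives $B<C_*(2H)^k=B$, which is impossible. By continuity, $A<B$ on $[t_0,T^*)$.

As shown at the start of this section, this contradicts $T^*<\infty$. Hence $u$ is global. Uniqueness follows from \eqref{lip}, and continuity in $L^{p'}$ from Lemma \ref{HY}. \qed

\section{Proof of Corollary \ref{scatter}}

By \eqref{dual}, \eqref{holder} and \eqref{pot} with $\theta=0$,
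\[
\|U(-t_2)u(t_2)-U(-t_1)u(t_1)\|_{L^p}\le CM\|u\|^{\A-1}_{L^q_{[t_1,t_2]}(L^r)}.
\]
Since $u\in L^q(L^r)$ and $q<\infty$, the right side tends to $0$ as $t_1,t_2\to+\infty$ and as $t_1,t_2\to-\infty$. \qed

\end{document}
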